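\documentclass[12pt,reqno]{amsart}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Res}{\mathop{\rm Res}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Fano manifolds with the cohomology ring of $\P^n$]
{Fano manifolds of dimension at most ten with the cohomology ring of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujita conjectured in 1980 that $\P^n$ is the only Fano manifold with the
integral cohomology ring of $\P^n$. This has been known for $n\leq 6$ since
1990. We prove it for $n\leq 10$. The quotient of the $\widehat A$-classes of
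the manifold and of $\P^n$ is written as a polynomial with integer
coefficients. It determines the Hilbert polynomial and the signature, and it
leads to congruences for the first Chern class which also hold in higher
dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{The conjecture and the results}\label{c1}

\noindent
A compact K\"ahler manifold $X$ of dimension $n$ with
\begin{equation}\label{ring}
H^*(X,\Z)\cong \Z[x]/(x^{n+1}),\qquad \deg x=2,
\end{equation}
is projective and has the Hodge numbers of $\P^n$. Its Picard group has an
ample generator $L$. We choose $x=c_1(L)$, so that $\int_Xx^n=1$. We put
$N:=n+1$ and define integers $c_k$ and $s_k$ by
$$c_k(X)=c_k\,x^k\quad\hbox{ and }\quad k!\cdot ch_k(T_X)=s_k\,x^k.$$
The manifold $X$ is Fano if and only if $c_1\geq 1$. Kobayashi and Ochiai
\cite{KO} showed
\begin{equation}\label{ko}
c_1\leq N,\quad\hbox{ with equality only if }X\cong\P^n.
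\end{equation}
If $X$ is homeomorphic to $\P^n$, it is isomorphic to $\P^n$
\cite{HK}\cite{Ya}. The proof uses the Pontryagin classes, and these are not
determined by the cohomology ring.

\begin{conjecture}[T. Fujita \cite{Fu2}]\label{conj}
A Fano manifold with \eqref{ring} is isomorphic to $\P^n$.
\end{conjecture}

Fujita proved this for $n\leq 5$, and A. Libgober and J. Wood \cite{LW} proved
it for $n=6$. For $n=7$, O. Debarre \cite[Theorem 10]{De} showed that a
K\"ahler manifold with \eqref{ring} is either $\P^7$ or satisfies
$c_1\in\{\pm2,\pm4\}$. A recent account of the conjecture and of its relation to
compactifications of homology cells is given in \cite{LP}.
We settle the next four dimensions.

\begin{theorem}\label{main}
a) Conjecture \ref{conj} is true for $n\leq 10$.

b) A compact K\"ahler manifold of dimension $7$ with \eqref{ring} is isomorphic
to $\P^7$ or satisfies $c_1=-4$.
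\end{theorem}

We do not prove the conjecture for all $n$. The first dimension which we leave
open is $n=11$. However, one step of the proof is not restricted to small $n$.

\begin{theorem}\label{cong}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq 7$ with \eqref{ring}.

a) If $n$ is odd, then $c_1\equiv N \pmod 4$.

b) If $n\equiv 1\pmod 4$, then $c_1\equiv N\pmod 8$.

c) If $n\equiv 1\pmod 8$, then $c_1\equiv N\pmod{16}$.

d) If $n\equiv 2\pmod 4$, then $c_1\equiv \pm N\pmod 8$.
\end{theorem}

Theorem \ref{cong} will be proved in chapter \ref{c4}.

The Hodge numbers enter through the moments
$$V_{2k}:=\sum_p(-1)^p\chi(X,\Omega^p)\Big(p-\frac n2\Big)^{2k}.$$
By the Hirzebruch--Riemann--Roch theorem \cite{Hi}, the first three are
\begin{align*}
V_0&=c_n,\\
V_2&=\frac n{12}c_n+\frac16c_1c_{n-1},\\
V_4&=\Big(\frac{n^2}{48}-\frac n{120}\Big)c_n
+\Big(\frac n{12}-\frac1{30}\Big)c_1c_{n-1}
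+\frac{(c_1^2+3c_2)c_{n-2}-s_3c_{n-3}}{30},
\end{align*}
where $s_3=c_1^3-3c_1c_2+3c_3$. The second formula is due to Libgober and Wood
\cite{LW}. We take the third from Br\'elivet and Hertling \cite[(1.34)]{BH};
see \cite{Sa} and \cite{De} for related calculations.
As $X$ and $\P^n$ have the same moments,
\begin{align}
c_n&=N,\label{v0}\\
c_1c_{n-1}&=N\binom N2,\label{v2}\\
(c_1^2+3c_2)c_{n-2}-s_3c_{n-3}
&=\Big(N^2+3\binom N2\Big)\binom N3-N\binom N4.\label{v4}
\end{align}

Now suppose that $X$ is Fano, that $7\leq n\leq 10$ and that $c_1<N$.
For $n=7$, theorem \ref{cong} a) gives $c_1=4$. For $n=8$, the number $c_1$ is
odd by lemma \ref{hilb} a) and divides $324$ by \eqref{v2}. The case $n=9$ is
impossible by theorem \ref{cong} c). For $n=10$, the number $c_1$ divides $605$,
and $c_1\neq1$ by theorem \ref{cong} d). There remain the pairs
\begin{equation}\label{cases}
(n,c_1)=(7,4),\ (8,3),\ (8,1),\ (10,5).
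\end{equation}
The first will be excluded in chapter \ref{c5}, the other three in chapter
\ref{c6}. With \eqref{ko} and the known cases $n\leq 6$, this proves theorem
\ref{main} a). Part b) follows from part a), theorem \ref{cong} a) and
Debarre's result.

All these proofs use a polynomial $H$ which is defined in chapter \ref{c2}. For
Fano manifolds its upper coefficients are bounded, because they count sections
of $L$ and $L^2$. This reduces the cases \eqref{cases} to short calculations
which need no computer.

\section{The Hilbert polynomial}\label{c2}

\noindent
From now on $X$ is a compact K\"ahler manifold with \eqref{ring}, and we
calculate in $\Q[x]/(x^{n+1})$. Put $m:=[n/2]$ and
\begin{align*}
w=w(x)&:=e^x+e^{-x}-2=(2\sinh (x/2))^2,\\
\Theta(x)&:=\log\frac{x/2}{\sinh(x/2)}
=-\sum_{k\geq1}\frac{B_{2k}}{2k}\frac{x^{2k}}{(2k)!},
\end{align*}
where the $B_{2k}$ are the Bernoulli numbers. The Todd class of $X$ is
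$e^{c_1x/2}\widehat A(X)$, and the $\widehat A$-class of $\P^n$ is
$e^{N\Theta(x)}$. The class $\widehat A(X)e^{-N\Theta(x)}$ is even in $x$.
So it equals $H(w)$ for a unique polynomial $H\in\Q[w]$ of degree $\leq m$.
Explicitly,
\begin{equation}\label{H}
H(w)=\sum_{k=0}^m\gamma_kw^k
=\exp\Big(\sum_{k\geq1}\frac{B_{2k}}{2k}(N-s_{2k})\frac{x^{2k}}{(2k)!}\Big).
\end{equation}
In particular $\gamma_0=1$ and
\begin{equation}\label{s2}
c_1^2-2c_2=s_2=N-24\gamma_1.
\end{equation}
Define $g$ by $c_1=N-2g$.

\begin{lemma}\label{hilb}
a) The numbers $g$ and $\gamma_k$ are integers, and
\begin{equation}\label{chi}
\chi(X,L^t)=\sum_{k=0}^m\gamma_k\binom{t+n-g-k}{n-2k}\qquad\hbox{for }t\in\Z.
\end{equation}

b) If $X$ is Fano, then $H$ is monic of degree $g$.

c) If $X$ is Fano and $g\geq2$, then
\begin{align}
0\leq c_1+\gamma_{g-1}&\leq n+1,\label{b1}\\
\binom{c_1+1}2+(c_1+2)\gamma_{g-1}+\gamma_{g-2}&\leq 2^n+n,\label{b2}\\
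N-c_1^2&\leq 24\gamma_1.\label{b3}
\end{align}
\end{lemma}

\noindent
{\bf Proof:}
a) The Hirzebruch--Riemann--Roch theorem gives
$$\chi(X,L^t)=\sum_{k=0}^m\gamma_k\Res_{x=0}
\frac{e^{(t+c_1/2)x}\,dx}{(2\sinh(x/2))^{N-2k}}.$$
The substitution $z=e^x-1$ shows
$$\Res_{x=0}\frac{e^{yx}\,dx}{(2\sinh(x/2))^{l+1}}=\binom{y+(l-1)/2}{l}.$$
This yields \eqref{chi}. The $(n-1)$-st difference of \eqref{chi} with respect
to $t$ is $t+n-g$, so $g\in\Z$. Now the binomial coefficients in \eqref{chi} are
integers. Taking the $(n-2k)$-th difference, one finds $\gamma_k\in\Z$ by
induction on $k$.

b) We have $0\leq g\leq m$. By Kodaira vanishing, $\chi(X,L^t)$ is $1$ for
$t=0$ and is $0$ for $-c_1<t<0$. The terms with $k<g$ in \eqref{chi} vanish at
all these $t$. The term with $k=g$ is $\gamma_g\binom{t+c_1-1}{c_1-1}$. So the
sum of the terms with $k>g$ has $c_1-1$ zeros and degree $\leq c_1-3$, and
therefore it is $0$. Thus $\gamma_k=0$ for $k>g$, and $t=0$ gives $\gamma_g=1$.

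c) By b), \eqref{chi} and Kodaira vanishing, the expressions which are estimated
in \eqref{b1} and \eqref{b2} are $h^0(X,L)$ and $h^0(X,L^2)$. Any ample line
bundle $A$ on a projective manifold of dimension $n$ satisfies
$h^0(A)\leq A^n+n$; this is the nonnegativity of the $\Delta$-genus \cite{Fu1}.
It gives \eqref{b1} and \eqref{b2}.

On a projective manifold with nef anticanonical bundle, any ample $A$ satisfies
$c_2(X)\cdot A^{n-2}\geq0$ \cite[Corollary 1.5]{Ou}. So $c_2\geq0$, and
\eqref{b3} follows from \eqref{s2}.
\hfill $\qed$

\section{The signature}\label{c3}

\noindent
Define integers $r_k$ by
\begin{equation}\label{R}
R(w):=\frac{H(w)^2}{H(4w+w^2)}=\sum_{k\geq0}r_kw^k.
\end{equation}
Then $r_0=1$ and $r_1=-2\gamma_1$.

\begin{lemma}\label{sign}
a) If $n=2m$, then
\begin{equation}\label{sig}
\sum_{k=1}^m4^k\binom mk r_k=0.
\end{equation}

b) If $n\equiv2\pmod4$, then $\gamma_1$ is even.
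\end{lemma}

\noindent
{\bf Proof:}
a) The signature of $X$ is $1$. By the signature theorem \cite{Hi}, it equals
$2^n\int_X\prod_j\frac{\alpha_j/2}{\tanh(\alpha_j/2)}$, where the $\alpha_j$ are
the Chern roots of $T_X$. We have
$$\frac{\alpha/2}{\tanh(\alpha/2)}=e^{2\Theta(\alpha)-\Theta(2\alpha)}
\quad\hbox{ and }\quad w(2x)=4w+w^2.$$
With $\tau=\tanh(x/2)$ and $w=4\tau^2/(1-\tau^2)$ this gives
$$1=\Res_{x=0}\frac{R(w)\,dx}{2\tanh^N(x/2)}
=\sum_{k}4^kr_k\Res_{\tau=0}\frac{\tau^{2k-2m-1}\,d\tau}{(1-\tau^2)^{k+1}}
=\sum_{k=0}^m4^k\binom mkr_k.$$

b) Modulo $16$, equation \eqref{sig} says $8m\gamma_1\equiv0$, and $m$ is odd.
\hfill $\qed$

\bigskip
Signature relations for homotopy complex projective spaces of small dimension
are classical, see \cite{Br}. For homotopy complex projective spaces, Kitada and
Nagura \cite{KN} proved the conclusion of b) for all even $n$.

In chapter \ref{c6} we will need the first $r_k$. If
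$H=1+aw+bw^2+cw^3+dw^4$, then \eqref{R} gives
\begin{equation}\label{rk}
\begin{split}
r_1={}&-2a,\\
r_2={}&9a^2-a-14b,\\
r_3={}&-36a^3+6a^2+90ab-8b-62c,\\
r_4={}&144a^4-33a^3+a^2-504a^2b+78ab\\
&+225b^2-b+378ac-48c-254d.
\end{split}
\end{equation}
If moreover $c=1$ and $d=0$, then
\begin{equation}\label{r5}
\begin{split}
r_5={}&-576a^5+168a^4+(2592b-10)a^3-(570b+2088)a^2\\
&+(414+22b-2340b^2)a+240b^2+1890b-12.
\end{split}
\end{equation}

\section{Congruences for the first Chern class}\label{c4}

\noindent
In this chapter $n\geq7$. Let $\Lambda$ be the ring of rational numbers with odd
denominator. Congruences and parities refer to $\Lambda$ or to
$\Lambda[x]/(x^{n+1})$. Recall that $\binom\lambda k\in\Lambda$ for
$\lambda\in\Lambda$.

Let $K\subset\Q[x]/(x^{n+1})$ be the $\Lambda$-span of the classes $e^{jx}$,
$j\in\Z$. The powers $(e^x-1)^i$ with $0\leq i\leq n$ form a basis of $K$.
Comparing lowest terms, one sees that the elements
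\begin{equation}\label{basis}
w^k\quad(2k\leq n)\qquad\hbox{and}\qquad (e^x-1)w^k\quad(2k+1\leq n)
\end{equation}
form another basis. An element $\eta=\sum_{k\geq1}s_k(\eta)x^k/k!$ without
constant term has a total Chern class and an $\widehat A$-class,
\begin{align*}
c(\eta)&:=\exp\Big(\sum_{k\geq1}(-1)^{k-1}s_k(\eta)\frac{x^k}k\Big),\\
\widehat A(\eta)&:=\exp\Big(-\sum_{k\geq1}\frac{B_{2k}}{2k}s_{2k}(\eta)
\frac{x^{2k}}{(2k)!}\Big).
\end{align*}
Both turn sums into products. For $\eta=e^{jx}-1$ they are $1+jx$ and
$e^{\Theta(jx)}$. The element $\xi:=ch(T_X)+1-Ne^x$ satisfies
\begin{equation}\label{xi}
c(X)=(1+x)^Nc(\xi)\quad\hbox{ and }\quad \widehat A(\xi)=H(w).
\end{equation}

The next lemma is in substance the part at the prime $2$ of the calculation of
the $J$-group of $\P^n$ by Adams and Walker \cite{AW}. We prove it directly in
the form which we need.

\begin{lemma}\label{normal}
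There exist $\eta,\zeta\in K$ and $\kappa\in\Lambda$ with
\begin{equation}\label{nf}
\xi=\big(\eta(3x)-\eta(x)\big)+\big(\zeta(x)-\zeta(-x)\big)+\kappa x^n.
\end{equation}
\end{lemma}

\noindent
{\bf Proof:}
{\bf (I)} We show $\xi\in K$. Write $ch(T_X)=\sum_iq_i(e^x-1)^i$ with
$q_i\in\Q$. The integer $\chi(X,T_X\otimes(L-1)^{n-i})$ is the sum of $q_i$ and
an integer linear combination of $q_0,...,q_{i-1}$. So all $q_i$ are integers.

{\bf (II)} For $\eta\in K$ put $\eta':=\eta(3x)-\eta(x)$. We have
$$\widehat A\big((e^{jx})'\big)=\frac{3\sinh(jx/2)}{\sinh(3jx/2)}
=\frac3{3+w(jx)},$$
and $w(jx)\in w\Z[w]$. Therefore $\eta\mapsto\widehat A(\eta')$ is a
homomorphism from $K$ to the group $1+w\Lambda[w]$, taken modulo $w^{m+1}$.
For $1\leq k\leq m$, the even part of $\eta_k:=(e^x-1)w^{k-1}$ is $w^k/2$. Thus
$$\widehat A(\eta_k')=1-(3^{2k}-1)\frac{B_{2k}}{4k}\,w^k
+\hbox{ higher powers of }w.$$
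The $2$-adic valuation of $3^{2k}-1$ is that of $8k$, and the valuation of
$B_{2k}$ is $-1$ by von Staudt's theorem. So the coefficient of $w^k$ is a unit
in $\Lambda$, and the homomorphism is surjective. By lemma \ref{hilb} a) there
is an $\eta\in K$ with $\widehat A(\eta')=H(w)=\widehat A(\xi)$.

{\bf (III)} As no $B_{2k}$ is zero, $\xi-\eta'$ is odd in $x$. Write it as
$\alpha(w)+(e^x-1)\beta(w)$ in the basis \eqref{basis}. Its even part
$\alpha+w\beta/2$ vanishes. So $\xi-\eta'=\beta(w)\sinh x$, and the coefficient
of $w^k$ in $\beta$ is even whenever $2k+2\leq n$. There is one further term in
$\beta$ if $n$ is odd, and it contributes a multiple of $x^n$. Hence
$$\xi-\eta'=(e^x-e^{-x})\widetilde\beta(w)+\kappa x^n$$
with $\widetilde\beta\in\Lambda[w]$ and $\kappa\in\Lambda$. Take
$\zeta=e^x\widetilde\beta(w)$.
\hfill $\qed$

\begin{proposition}\label{param}
There exist $e_1,e_2,e_3,f\in\Lambda$ with
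\begin{align}
c_1&=N+2e_1+4f,\label{p1}\\
e_3&\equiv e_1e_2\pmod2,\label{p2}\\
\gamma_1&\equiv\binom{e_1+1}2+e_2\pmod 2,\label{p3}\\
0&\equiv2e_1(N-1)+4e_2(N-2)+8e_3(N-3)\label{p4}\\
&\quad+4f\binom N2+8f\binom N3+8e_1f\binom{N-1}2\pmod{16}.\nonumber
\end{align}
\end{proposition}

\noindent
{\bf Proof:}
By \eqref{nf}, $\xi-\kappa x^n$ is a finite $\Lambda$-linear combination of the
elements $e^{3jx}-e^{jx}$ and $e^{-jx}-e^{jx}$. Let $\xi_1$ be the sum of the
terms with odd $j$ and $\xi_0$ the sum of those with even $j$. As $16$ divides
$(n-1)!$,
$$c(\kappa x^n)=1\pm\kappa\,(n-1)!\,x^n\equiv1\pmod{16}.$$

We have $\xi_1=\sum_i\mu_ie^{(2i+1)x}$ with $\mu_i\in\Lambda$ and
$\sum_i\mu_i=0$. Define $e_k\in\Lambda$ by
$\prod_i(1+iz)^{\mu_i}=\sum_ke_kz^k$. With $u:=x/(1+x)$,
$$c(\xi_1)=\prod_i(1+2iu)^{\mu_i}
\equiv1+2e_1u+4e_2u^2+8e_3u^3\pmod{16}.$$
Modulo $2$, the series $\sum_ke_kz^k$ is a power $(1+z)^\lambda$. This gives
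\eqref{p2}, because $3\binom\lambda3=(\lambda-2)\binom\lambda2$.

For $j=2i$ the total Chern classes of $e^{3jx}-e^{jx}$ and $e^{-jx}-e^{jx}$ are
$$1\pm\frac{4ix}{1+2ix}\equiv1\pm i\,(4x+8x^2)\pmod{16}.$$
Therefore $f:=s_1(\xi_0)/4$ is in $\Lambda$, and
$c(\xi_0)\equiv1+4fx+8fx^2\pmod{16}$. The equation
$c_1=N+s_1(\xi_1)+s_1(\xi_0)$ is \eqref{p1}. Altogether we have modulo $16$
$$c(\xi)\equiv1+2e_1u+4e_2u^2+8e_3u^3+4fx+8fx^2+8e_1fux.$$
The coefficient of $x^n$ in $(1+x)^Nu^kx^l$ is $\binom{N-k}{l+1}$. So \eqref{p4}
follows from \eqref{xi} and \eqref{v0}.

Finally, $s_2(\xi_0)$ is divisible by $32$, and
$$s_2(\xi_1)=4\sum_i\mu_i(i^2+i)=4(e_1^2-2e_2+e_1).$$
Their sum is $-24\gamma_1$ by \eqref{s2}. This shows \eqref{p3}.
\hfill $\qed$

\bigskip\noindent
{\bf Proof of theorem \ref{cong}:}
a) If $N$ is even, then \eqref{p4} modulo $4$ shows that $e_1$ is even. Now apply
\eqref{p1}.

b) Here $e_1$ is even and $\binom N2$ is odd. So \eqref{p4} gives
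$2e_1+4f\equiv0\pmod8$.

c) Here $e_1$, $e_3$ and $\binom N3$ are even, $N\equiv2\pmod8$ and
$\binom N2\equiv1\pmod4$. So \eqref{p4} gives $2e_1+4f\equiv0\pmod{16}$.

d) Here $N\equiv3\pmod4$. By \eqref{p4} modulo $8$, the sum $e_1+e_2+f$ is even.
By lemma \ref{sign} b) and \eqref{p3}, $e_2\equiv\binom{e_1+1}2\pmod2$. Thus
$f\equiv\binom{e_1}2\pmod2$, and \eqref{p1} becomes $c_1\equiv N+2e_1^2\pmod8$.
The right hand side is congruent to $N$ or to $N+2$, and $N+2\equiv-N\pmod8$.
\hfill $\qed$

\begin{remarks}
a) Together with \eqref{ko} and \eqref{v2}, theorem \ref{cong} proves conjecture
\ref{conj} in some further dimensions, for example for $n=13$, $37$, $41$ and
$82$. In these cases no positive divisor $c_1<N$ of $N\binom N2$ satisfies the
congruences.

b) For $n=11$ the same argument leaves $c_1=4$ and $c_1=8$.
\end{remarks}

\section{Dimension seven}\label{c5}

\begin{proposition}\label{seven}
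There is no Fano manifold with \eqref{ring} and $(n,c_1)=(7,4)$.
\end{proposition}

\noindent
{\bf Proof:}
In this case $g=2$. By lemma \ref{hilb}, $H=1+aw+w^2$ with $a\in\Z$, and
\eqref{b1} and \eqref{b3} give $0\leq a\leq4$. We insert
$w=x^2+x^4/12+x^6/360$ into \eqref{H} and find
\begin{align*}
s_2&=8-24a,\\
s_4&=2888+240a-1440a^2,\\
s_6&=-30232+180936a+15120a^2-60480a^3.
\end{align*}
These are the power sums of the squares of the Chern roots. By Newton's formulas
the elementary symmetric functions of these squares are
\begin{align*}
c_1^2-2c_2&=8-24a,\\
c_2^2-2c_1c_3+2c_4&=-1412-312a+1008a^2,\\
c_3^2-2c_2c_4+2c_1c_5-2c_6&=-21544+93240a+15984a^2-39744a^3.
\end{align*}
By \eqref{v2}, $c_6=56$. With $v:=c_3/4\in\Q$ we obtain
\begin{align*}
c_2&=4+12a,\\
s_3&=16-144a+12v,\\
c_4&=-714-204a+432a^2+16v,\\
c_5&=-3393+9309a+1818a^2-3672a^3+(16+48a)v-2v^2.
\end{align*}
Equation \eqref{v4} reads $(16+3c_2)c_5-s_3c_4=7728$. After division by $-4$ it
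takes the form $Pv^2+2Qv+T=0$ with
\begin{align*}
P&=18a+62,\\
Q&=432a^2-834a-1095,\\
T&=33048a^4-6210a^3-87435a^2-9738a+22827.
\end{align*}
The five possibilities are
$$\begin{array}{c|rrrrr}
a&0&1&2&3&4\\ \hline
P&62&80&98&116&134\\
Q&-1095&-1497&-1035&291&2481\\
T&22827&-47508&132699&1715916&6647763
\end{array}$$
For $a\neq1$ the discriminant $Q^2-PT$ is negative. For $a=1$ it is $6041649$,
which lies strictly between $2457^2$ and $2458^2$. So there is no rational
solution $v$.
\hfill $\qed$

\section{Dimensions eight and ten}\label{c6}

\noindent
In the remaining cases the signature and lemma \ref{hilb} are sufficient.

\begin{proposition}\label{eight}
There is no Fano manifold with \eqref{ring} and $(n,c_1)=(8,3)$ or $(8,1)$.
\end{proposition}

\begin{proposition}\label{ten}
There is no Fano manifold with \eqref{ring} and $(n,c_1)=(10,5)$.
\end{proposition}

\noindent
{\bf Proof of proposition \ref{eight}:}
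Write $H=1+aw+bw^2+cw^3+dw^4$. By \eqref{rk}, the left hand side of \eqref{sig}
is $32S$, where
\begin{equation}\label{S8}
\begin{split}
S:={}&1800b^2-(4032a^2-1344a+114)b\\
&+1152a^4-552a^3+83a^2-4a+(3024a-880)c-2032d.
\end{split}
\end{equation}
So $S=0$. Modulo $16$ we have $S\equiv8a^3+3a^2-4a+8b^2-2b$. This shows first
that $a$ is even, then that $b$ is even, and then that
\begin{equation}\label{bmod}
b\equiv\begin{cases}0\pmod8&\hbox{ if }a\equiv0\pmod4,\\
2\pmod8&\hbox{ if }a\equiv2\pmod4.\end{cases}
\end{equation}

{\bf (I)} Suppose $c_1=3$. Lemma \ref{hilb} gives $c=1$, $d=0$, $a\geq0$ and
$-3\leq b\leq6$. By \eqref{bmod}, $b=0$ or $b=2$. If $b=0$, then
$a\equiv0\pmod4$ and
$$S=1152a^4-552a^3+83a^2+3020a-880.$$
This is $-880$ for $a=0$ and is positive for $a\geq4$. If $b=2$, then
$a\equiv2\pmod4$ and
$$S=1152a^4-552a^3-7981a^2+5708a+6092.$$
This is $-400$ for $a=2$ and is positive for $a\geq6$.

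{\bf (II)} Suppose $c_1=1$. Lemma \ref{hilb} gives
$$d=1,\qquad a\geq2,\qquad -1\leq c\leq8,\qquad b\leq263-3c\leq266.$$
For $a\geq2$, the function $S$ is increasing in $c$. For $a\geq16$, it is
decreasing in $b$ on $b\leq266$. Its value at $(b,c)=(266,-1)$ is
$$a^2(1152a^2-552a-1072429)+354476a+127329324.$$
This is $90993504$ for $a=30$, and the bracket is positive for $a\geq32$.
Therefore $a\leq28$.

For fixed $a$ and $c$, the equation $S=0$ is quadratic in $b$. When $c$ grows,
its smaller root increases and its larger root decreases. So it suffices to
calculate the roots for $c=-1$ and $c=8$. For $a=2$, all real roots lie between
the two roots for $c=-1$, and these lie in $[0.5,\,7.0]$. For the other values of
$a$, the roots lie in the following intervals, whose ends are rounded outwards.
$$\begin{array}{r|c|c}
a&\hbox{smaller root}&\hbox{larger root}\\ \hline
4&[4.9,\ 7.7]&[25.2,\ 28.1]\\
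6&[11.6,\ 13.4]&[62.8,\ 64.6]\\
8&[21.0,\ 22.4]&[115.1,\ 116.4]\\
10&[33.1,\ 34.2]&[182.4,\ 183.5]\\
12&[47.8,\ 48.8]&[264.9,\ 265.8]\\
14&[65.3,\ 66.1]&>266\\
16&[85.4,\ 86.1]&>266\\
18&[108.2,\ 108.8]&>266\\
20&[133.6,\ 134.2]&>266\\
22&[161.8,\ 162.4]&>266\\
24&[192.7,\ 193.2]&>266\\
26&[226.2,\ 226.7]&>266\\
28&[262.5,\ 262.9]&>266
\end{array}$$
Only five pairs $(a,b)$ in these ranges satisfy \eqref{bmod}. For them
\eqref{S8} becomes
$$\begin{array}{c|c}
(a,b)&S\\ \hline
(2,2)&5168\,c-7600\\
(10,34)&29360\,c-200688\\
(12,48)&35408\,c-9424\\
(14,66)&41456\,c-328096\\
(22,162)&65648\,c-107040
\end{array}$$
None of these expressions vanishes at an integer $c$.
\hfill $\qed$

\bigskip\noindent
{\bf Proof of proposition \ref{ten}:}
Here $g=3$. Lemma \ref{hilb} gives $H=1+aw+bw^2+w^3$ with $a\geq0$ and
$-5\leq b\leq6$. By \eqref{rk} and \eqref{r5}, the left hand side of \eqref{sig}
is $8S'$, where
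\begin{align*}
S':={}&-73728a^5+44544a^4+(331776b-9440)a^3\\
&-(153600b+266444)a^2+(113447+22496b-299520b^2)a\\
&+66720b^2+240840b-14176.
\end{align*}
So $S'=0$. Modulo $8$ we have $S'\equiv a(4a-1)$. Thus $8$ divides $a$. If $a=0$,
then $S'\equiv-1\pmod5$. If $a\geq8$, then $|b|\leq6$ gives, term by term,
$$S'/a^5\leq-73728+5568+31104+1800+61+118<0.$$
Both cases are impossible.
\hfill $\qed$

\bigskip
Propositions \ref{seven}, \ref{eight} and \ref{ten} exclude all pairs in
\eqref{cases}. This completes the proof of theorem \ref{main}.

\end{document}
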